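\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prob}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\bm x}

\begin{document}

\title{\bf The Brualdi--Hoffman--Tur\'an problem for odd wheels:\\
Exact extremal graphs above a quadratic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum spectral radius of an $m$-edge graph without the odd wheel $W_{2k+1}$ is known when $k\ge3$ is fixed and $m$ is sufficiently large. We determine it for all $k\ge3$ and all $m\ge Ck^2$, where $C$ is an absolute constant. In particular, the inequality of Fang, Zhai and Zhang holds throughout this range, which is optimal up to the value of $C$. A second extremal graph appears: if $m-\binom k2$ leaves remainder $r\ge1$ modulo $k$, then the usual split graph takes over only at $m\approx4k^4/(2r-1)^2$, and we give an exact criterion for this transition. The same quadratic range is obtained for cycles, fans and friendship graphs. For $W_5$, we reduce every large size, including the previously untreated even sizes, to an explicit list of boundedly many graphs. The split graph turns out to be the unique extremal graph for all but $\Theta(N^{3/4})$ sizes up to $N$.
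\end{abstract}

\section{Introduction}

We consider finite simple graphs and discard isolated vertices. The size, adjacency matrix and spectral radius of $G$ are denoted by $e(G)$, $A(G)$ and $\rho(G)$. An $F$-free graph is \emph{extremal} if no $F$-free graph of the same size has larger spectral radius. The \emph{wheel} and the \emph{fan} on $n$ vertices are $W_n=K_1\vee C_{n-1}$ and $V_n=K_1\vee P_{n-1}$.

The Brualdi--Hoffman--Tur\'an problem asks for the extremal graphs. It originates in the work of Brualdi and Hoffman \cite{BH} and in the theorems of Nosal \cite{Nosal} and Nikiforov \cite{Nik} on cliques. For many $3$-chromatic graphs $F$, the answer involves the number
\[
 g_k(m):=\frac{k-1+\sqrt{4m-k^2+1}}2
\]
and the following graph. Write $m=\binom k2+kq+r$ with $0\le r<k$. The \emph{split graph} $S_{k,m}$ consists of $K_k\vee qK_1$ and, if $r>0$, one more vertex joined to $r$ vertices of $K_k$. When $r=0$, its spectral radius is $g_k(m)$. For $k\ge3$, Li, Zhai and Shu \cite{LZS} proved that $C_{2k+1}$-free graphs and $C_{2k+2}$-free graphs satisfy $\rho\le g_k(m)$ once $m\ge4(k^2+3k+1)^2$. Liu, Li, Li and Yu \cite{LLLY} showed that $S_{k,m}$ is their extremal graph once $m\ge144k^4$. Li, Zhao and Zou \cite{LZZ} extended the bound $g_k(m)$ to fans and friendship graphs for large $m$.

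Yu, Li and Peng \cite{YLP} conjectured the same bound for $W_{2k+1}$-free graphs. Fang, Zhai and Zhang \cite{FZZ} proved it for fixed $k\ge3$ and $m\ge m_0(k)$, and showed that for $W_5$ it must be replaced by $\rho^2-\rho\le m$. Chen, Gao and Li \cite{CGL} then proved that $S_{k,m}$ is the unique extremal graph for fixed $k\ge3$ and large $m$. Gao, Geng and Li \cite{GGL} treated $W_5$ for large odd $m$, and Yu, Geng and Li \cite{YGL} treated disjoint unions of odd wheels. These four papers rely on the stability theorem of Li, Liu and Zhang \cite{LLZ}, and their theorems leave the required size unspecified.

We solve the problem for odd wheels in a range of optimal order, so that $k$ may be as large as a constant multiple of $\sqrt m$. Let $S^+_{k,m}$ be obtained from $S_{k,m-1}$ by adding an edge between two vertices of degree $k$ outside the clique.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that, for all $k\ge3$ and $m\ge Ck^2$, every $W_{2k+1}$-free graph $G$ with $m$ edges satisfies
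\[
 \rho(G)\le\max\big\{\rho(S_{k,m}),\,\rho(S^+_{k,m})\big\}\le g_k(m).
\]
Every extremal graph is $S_{k,m}$ or $S^+_{k,m}$. Moreover, $\rho(G)=g_k(m)$ if and only if $G\cong K_k\vee qK_1$ with $m=\binom k2+kq$.
\end{theorem}

The bound $g_k(m)$ fails for $\binom{2k}2\le m<(5k^2-3k)/2$ (Proposition \ref{prop:range}), so the order $k^2$ cannot be lowered. To compare the two candidates, put
\[
 \lambda_{k,r}:=1+\frac{2k^2}{2r-1},\qquad
 M_{k,r}:=\lambda_{k,r}^2-(k-1)\lambda_{k,r}+\binom k2\qquad(1\le r<k).
\]

\begin{theorem}\label{thm2}
Let $k\ge3$, $m\ge Ck^2$ and $m-\binom k2\equiv r\pmod k$ with $1\le r<k$. The unique extremal $W_{2k+1}$-free graph is $S^+_{k,m}$ if $m\le M_{k,r}-k/2$, and is $S_{k,m}$ if $m\ge M_{k,r}+k/2$.
\end{theorem}

At most one size in each residue class lies between these two ranges, and Proposition \ref{prop:split}(ii) decides it. For large $k$, it follows that the least valid threshold in the theorem of Chen, Gao and Li is $M_{k,1}+O(k)=4k^4-2k^3+O(k^2)$. A switch between $S^+_{2,m}$ and $S_{2,m}$ at small sizes is known for $C_6$-free graphs; see \cite{SLW}.

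Our proof works for a larger forbidden graph. Let $Q_k$ be the join of $K_1$ with the graph formed by $C_{2k}$ and one pendant edge. It contains both $W_{2k+1}$ and $V_{2k+2}$.

\begin{theorem}\label{thm3}
Let $k\ge3$ and $m\ge Ck^2$.

(i) Suppose that $F\subseteq Q_k$ and that deleting at most $k$ vertices from $F$ always leaves at least two edges. Then Theorems \ref{thm1} and \ref{thm2} hold with $F$ in place of $W_{2k+1}$.

(ii) Suppose that $F\subseteq V_{2k+1}$ and that deleting at most $k$ vertices from $F$ always leaves an edge. Then $S_{k,m}$ is the unique extremal $F$-free graph.
\end{theorem}

Part (i) covers $V_{2k+2}$, and $C_{2k+2}$ with at most one chord. Part (ii) covers $V_{2k+1}$, $K_1\vee kK_2$, and $C_{2k+1}$ with at most one chord. Thus these problems, studied in \cite{LZS,LLLY,LZZ}, are also solved above a quadratic threshold.

Finally, we turn to $W_5$. Let $J_{a,b}$ be $K_{a,b}$ with a maximum matching added in each part, and let $\omega(a,b)\in\{0,1,2\}$ be the number of parts of odd order. Let $\mathcal J_m$ consist of the $m$-edge graphs that equal some $J_{a,b}$ with $|\sqrt b-\sqrt a|\le2$, or arise from it by deleting one edge or by attaching one pendant edge. Define
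\[
 \gamma(m):=\min\Big\{\frac{5+(-1)^m}4,\ \min_{a,b\ge1}\Big(\frac{(\sqrt b-\sqrt a)^2+\omega(a,b)}2+|m-e(J_{a,b})|\Big)\Big\}.
\]

\begin{theorem}\label{thm4}
For every sufficiently large $m$, the extremal $W_5$-free graphs are the members of $\{S_{2,m}\}\cup\mathcal J_m$ with largest spectral radius. This family has $O(1)$ members, and the maximum spectral radius satisfies
\[
 \rho^2-\rho=m-\gamma(m)+O(m^{-1/4}).
\]
In each parity class, the number of sizes $m\le N$ for which $S_{2,m}$ is not the unique extremal graph is $\Theta(N^{3/4})$.
\end{theorem}

For odd $m$, a description by fewer types of graphs is due to Gao, Geng and Li \cite{GGL}. Our contribution here is the even case and the count of exceptional sizes.

As in \cite{FZZ}, we use the residual identity of Zhai, Li and Lou \cite{ZLL} and a variant of the dense cores of Fang, Lin and Zhai \cite{FLZ}. In place of the stability theorem, we distinguish two cases by the Euclidean norm of the Perron vector. This makes all estimates uniform in $k$.

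\section{Preliminaries}

Let $k\ge2$. All constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ are absolute. We fix $\eps=10^{-3}$, take a sufficiently large absolute constant $\Gamma$, and put $C=(\Gamma^2+1)/\eps$. The implicit constants do not depend on $\Gamma$.

For vertex sets $S,T$, write $N_S(v)=N(v)\cap S$ and $d_S(v)=|N_S(v)|$. The sets of edges inside $S$ and between $S$ and $T$ are $E(S)$ and $E(S,T)$, with sizes $e(S)$ and $e(S,T)$. The Perron vector $\x$ of a connected graph is always scaled so that \emph{its largest coordinate is $1$}, and $x(S):=\sum_{v\in S}x_v$. Define
\[
 h(\lambda):=\lambda^2-(k-1)\lambda,\qquad D(G):=e(G)-h(\rho(G)).
\]
Following \cite{GGL}, we call $D(G)$ the \emph{defect}. The function $h$ is increasing for $\lambda\ge(k-1)/2$, and $h(g_k(m))=m-\binom k2$. A graph $G$ is \emph{admissible} if it is connected and $Q_k$-free, and
\[
 \rho(G)\ge\Gamma k,\qquad D(G)\le\binom k2+\frac k4 .
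\]
Every admissible graph satisfies
\begin{equation}\label{eq:size}
 e(G)\le\rho(G)^2-(k-1)\rho(G)+k^2/2\le\rho(G)^2.
\end{equation}

\begin{lemma}[Bondy and Simonovits \cite{BS}]\label{lem:BS}
For all $k\ge2$ and $n\ge1$, a $C_{2k}$-free graph on $n$ vertices has at most $100kn^{1+1/k}$ edges.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $z$ be a vertex of a $Q_k$-free graph.

(i) There are no $k$ neighbors $v_1,\dots,v_k$ of $z$ with $|N(z)\cap N(v_i)\cap N(v_j)|\ge2k$ for all $i\ne j$.

(ii) $e(N(z))\le100k\,d(z)^{1+1/k}$.
\end{lemma}

\begin{proof}
(i) Each of these intersections would have at least $k+2$ vertices outside $\{v_1,\dots,v_k\}$. We could then greedily build a cycle $v_1w_1\cdots v_kw_kv_1$ and a pendant edge at $v_1$ inside $N(z)$.

(ii) A component of $G[N(z)]$ with $n>2k$ vertices is $C_{2k}$-free, since some edge would leave such a cycle. A component with $n\le2k$ vertices has at most $kn$ edges. Apply Lemma \ref{lem:BS} and sum over the components.
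\end{proof}

The two estimates in the next lemma are analogues of those in \cite{FLZ}. We obtain the core by a single maximization.

\begin{lemma}\label{lem:core}
Let $G$ be a $Q_k$-free graph with $m\ge Ck^2$ edges and $D(G)\le\binom k2+\frac k4$. Then $G$ has an admissible subgraph $H$ with
\begin{equation}\label{eq:loss}
 D(H)+\eps\big(m-e(H)\big)\le D(G),
\end{equation}
whose spectral radius $\rho$ and Perron vector $\x$ satisfy

(i) $x_ux_v\ge\|\x\|^2/(5\rho)$ for every edge $uv$ of $H$;

(ii) $\sum_{w\in N_H(v)}x_w^2\ge\frac12(1-\eps)(\|\x\|^2-1)$ for every vertex $v$ of $H$.
\end{lemma}

\begin{proof}
Choose $H\subseteq G$ maximizing
\[
 \psi(H):=h(\rho(H))-(1-\eps)e(H)=\eps e(H)-D(H).
\]
The inequality $\psi(H)\ge\psi(G)$ is \eqref{eq:loss}. Also $\rho^2\ge\psi(H)\ge\eps m-k^2\ge\Gamma^2k^2$. If $H$ were disconnected, a component of spectral radius $\rho$ would have larger $\psi$. Hence $H$ is admissible.

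If deleting $s$ edges from $H$ leaves spectral radius $\rho'$, then maximality gives
\[
 (1-\eps)s\le h(\rho)-h(\rho')\le2\rho(\rho-\rho').
\]
When we delete one edge $uv$, the Rayleigh quotient gives $\rho-\rho'\le2x_ux_v/\|\x\|^2$, and (i) follows. When we delete a vertex $v$, restricting $\x$ gives $\rho-\rho'\le\rho x_v^2/(\|\x\|^2-x_v^2)$. By the Cauchy--Schwarz inequality,
\[
 (1-\eps)d_H(v)(\|\x\|^2-1)\le2\rho^2x_v^2\le2d_H(v)\sum_{w\in N_H(v)}x_w^2 .
\]
This proves (ii).
\end{proof}

An admissible graph satisfying (i) and (ii) will be called a \emph{core}.

\begin{lemma}[Zhai, Li and Lou \cite{ZLL}; see also \cite{FZZ}]\label{lem:res}
Let $G$ be connected with spectral radius $\rho$, and let $x_{u^*}=1$, $U=N(u^*)$ and $W=V(G)\setminus N[u^*]$. Then
\[
 D(G)=(k-1)\rho+\sum_{uv\in E(U)}(1-x_u-x_v)+\sum_{w\in W}d_U(w)(1-x_w)+e(W).
\]
\end{lemma}

\begin{proof}
Subtract $\rho^2=|U|+\sum_{uv\in E(U)}(x_u+x_v)+\sum_{w\in W}d_U(w)x_w$ from $e(G)=|U|+e(U)+e(U,W)+e(W)$.
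\end{proof}

\section{Sharpness and the candidate graphs}

\begin{proposition}\label{prop:range}
If $\binom{2k}2\le m<(5k^2-3k)/2$, then some $W_{2k+1}$-free graph with $m$ edges has spectral radius greater than $g_k(m)$.
\end{proposition}

\begin{proof}
Attach $m-\binom{2k}2$ pendant edges to $K_{2k}$. The resulting graph is $W_{2k+1}$-free and has $\rho\ge2k-1$. Thus $h(\rho)\ge k(2k-1)>m-\binom k2$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $K$ be a set of $k$ vertices of $G$. If $e(G-K)\le1$, then $G$ contains none of $W_{2k+1}$, $C_{2k+2}$ and $Q_k$. If $e(G-K)=0$, then $G$ contains neither $C_{2k+1}$ nor $V_{2k+1}$. Moreover, every member of $\mathcal J_m$ is $W_5$-free.
\end{proposition}

\begin{proof}
Deleting the hub and at most $k-1$ other vertices of $W_{2k+1}$ leaves at least two rim edges. Deleting at most $k$ rim vertices leaves at least $k$ spokes. Also, $k$ vertices meet at most $2k$ edges of any cycle. These facts give the first two assertions. Each neighborhood in $J_{a,b}$ induces a subgraph of a friendship graph, and so contains no $C_4$. A pendant edge lies in no wheel.
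\end{proof}

\begin{proposition}\label{prop:split}
Let $m=\binom k2+kq+r$ with $q\ge2$ and $0\le r<k$. Put $\lambda=\rho(S_{k,m})$ and $\Lambda=\lambda^2+\lambda$.

(i) We have
\[
 D(S_{k,m})=\binom k2+\frac{r(k-r)}k\cdot\frac{\Lambda-r}{\Lambda-r+r^2/k}\le\binom k2+\frac k4 .
\]

(ii) If $r\ge1$, then $\rho(S^+_{k,m})-\rho(S_{k,m})$ has the same sign as
\begin{equation}\label{eq:crit}
 \frac2{\lambda-1}-\frac{\Lambda\big((2r-1)\Lambda-r(r-1)\big)}{\big(k\Lambda-r(k-r)\big)\big(k\Lambda-(r-1)(k-r+1)\big)} .
\end{equation}
\end{proposition}

\begin{proof}
Note that $\lambda\ge k$. Let $G$ be $S_{k,m}$ (put $j=r$, $t=0$) or, if $r\ge1$, let it be $S^+_{k,m}$ (put $j=r-1$, $t=1$). Then $G$ is $K_k\vee qK_1$ together with $t$ extra edges and an extra vertex $z$ of degree $j$, which is absent if $j=0$.

Define a positive vector $\bm w$ as follows. On the clique, it equals $\Lambda/(\Lambda-j)$ at the neighbors of $z$ and $1$ elsewhere. These values sum to $X_j:=k+j^2/(\Lambda-j)$. It equals $j\Lambda/(\lambda(\Lambda-j))$ at $z$, equals $X_j/(\lambda-1)$ at the ends of the extra edge, and equals $X_j/\lambda$ at the remaining vertices. Then $A(G)\bm w-\lambda\bm w$ vanishes outside the clique, and at each clique vertex it equals
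\begin{equation}\label{eq:test}
 \frac{X_j}\lambda\Big(\lambda+q+\frac{2t}{\lambda-1}-\frac\Lambda{X_j}\Big).
\end{equation}
Taking the inner product with the Perron vector of $G$ shows that $\rho(G)-\lambda$ has the sign of \eqref{eq:test}.

For $G=S_{k,m}$ we get $\lambda+q=\Lambda/X_r$. Substituting this into $D(S_{k,m})-\binom k2=k(\lambda+q)+r-\Lambda$ gives (i). For $G=S^+_{k,m}$, the bracket in \eqref{eq:test} becomes $\frac2{\lambda-1}+\frac\Lambda{X_r}-\frac\Lambda{X_{r-1}}$, which equals \eqref{eq:crit}.
\end{proof}

\section{Structure of graphs with small defect}

We first treat Perron vectors of small norm. The computation on the set $L$ below follows \cite[Section 6]{FZZ}. The remaining edges are controlled through the norm, so no partition is needed in advance.

\begin{lemma}\label{lem:small}
Let $G$ be admissible, with spectral radius $\rho$ and $\|\x\|^2\le\eps\rho$. Then $D(G)\ge\binom k2$, and there is a set $K$ of $k$ vertices such that
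\[
 e(G-K)\le k,\qquad x_u\ge1-k/\rho\ \ (u\in K),\qquad x_v\le2k/\rho\ \ (v\notin K).
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, every vertex set $S$ satisfies
\begin{equation}\label{eq:CS}
 |S|\ge1000\,x(S)^2/\rho .
\end{equation}
Take $u^*,U,W$ as in Lemma \ref{lem:res}, and write $y_v=1-x_v$. Define
\[
 L=\{u\in U:x(N_U(u))\ge0.9\rho\},\qquad T=U\setminus L,\qquad P=\{u\in T:x_u>1/4\}.
\]
Let $\ell=|L|$ and $\nu=\binom\ell2-e(L)$. Every $u\in L$ has $x_u\ge0.9$ and $d_U(u)\ge0.9\rho$. Since $x(U)=\rho$, any two vertices of $L$ have at least $0.8\rho\ge2k$ common neighbors in $U$. Hence $\ell\le k-1$ by Lemma \ref{lem:local}(i).

In Lemma \ref{lem:res}, the edges meeting $L$ contribute
\[
 e(L)+\sum_{u\in L}\big(y_ud_T(u)+d_W(u)-(\rho x_u-1)\big).
\]
Consequently,
\begin{equation}\label{eq:DZR}
 D(G)=(k-1-\ell)\rho+\binom{\ell+1}2+(Z-\nu)+R,
\end{equation}
where
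\begin{align*}
 Z&=\sum_{u\in L}\big((\rho+d_T(u))y_u+d_W(u)\big),\\
 R&=\sum_{uv\in E(T)}(1-x_u-x_v)+\sum_{w\in W}d_T(w)y_w+e(W).
\end{align*}
For $u\in L$, the eigen-equations at $u^*$ and $u$ give
\[
 (\rho+1)y_u+x(N_W(u))=x(U\setminus N[u])\ge0.9\,|L\setminus N[u]|.
\]
As $d_T(u)\ge1$, summing over $L$ yields $Z\ge1.8\nu$. If $k=2$, then $\nu=0$. Thus $Z-\nu\ge\theta Z$, where $\theta=1$ for $k=2$ and $\theta=4/9$ for $k\ge3$.

\begin{claim}\label{cl:R}
$R\ge|P|\rho+\frac12e(T\setminus P)+\frac12\sum_{w\in W}d_T(w)y_w+e(W)$.
\end{claim}

\begin{proof}
Each edge inside $T\setminus P$ contributes at least $1/2$ to $R$. Give each $u\in P$ the amount $y_u/2-x_v$ for each $v\in N_T(u)$, and the amount $y_w/2$ for each $w\in N_W(u)$. An edge $uv\in E(T)$ meeting $P$ gives away at most $1-x_u-x_v$, even if both ends lie in $P$. The vertex $u$ receives at least $\frac12(y_ud_T(u)+d_W(u))-\rho$. It therefore suffices to prove $y_ud_T(u)+d_W(u)\ge4\rho$.

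If $x(N_W(u))\ge0.07\rho$, then $d_W(u)\ge4.9\rho$ by \eqref{eq:CS}. Otherwise, $u\notin L$ gives $\rho x_u\le1+0.97\rho$, so $1/4<x_u\le0.98$. Moreover,
\[
 x(N_T(u))\ge\rho x_u-k-0.07\rho\ge\tfrac23\rho x_u .
\]
Now \eqref{eq:CS} gives $y_ud_T(u)\ge400(1-x_u)x_u^2\rho\ge4\rho$.
\end{proof}

Since $\binom k2-\binom{\ell+1}2\le(k-1-\ell)k$, we deduce from \eqref{eq:DZR} that
\begin{equation}\label{eq:master}
\begin{aligned}
 \frac k4\ge D(G)-\binom k2\ge{}&(k-1-\ell)(\rho-k)+|P|\rho+\theta Z\\
 &+\frac12e(T\setminus P)+\frac12\sum_{w\in W}d_T(w)y_w+e(W).
\end{aligned}
\end{equation}
All terms on the right are nonnegative. Hence $D(G)\ge\binom k2$, $\ell=k-1$, $P=\varnothing$ and $e(W)\le k/4$.

Suppose that some $w\in W$ has $x_w>1/4$. Then $x(N_T(w))\ge\rho/4-2k\ge\rho/5$, so $d_T(w)\ge40\rho$ by \eqref{eq:CS}. Also,
\[
 \rho y_w=x(U\setminus N(w))-x(N_W(w))\ge x(L)-d_L(w)-d_W(w).
\]
Since $Z\ge d_L(w)$, the right side of \eqref{eq:master} is at least
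\[
 \theta\big(d_L(w)+\rho y_w+d_W(w)\big)\ge0.9\,\theta(k-1)>k/4,
\]
a contradiction. Thus $y_w\ge3/4$ for all $w\in W$.

Put $K=L\cup\{u^*\}$. Now \eqref{eq:master} gives $\frac38e(G-K)\le k/4$. Every $v\notin K$ therefore has degree at most $2k$, and so $x_v\le2k/\rho$. Finally, $\rho y_u\le Z\le k$ for $u\in L$.
\end{proof}

For Perron vectors of large norm, we read Lemma \ref{lem:core}(ii) as a weighted minimum degree condition.

\begin{lemma}\label{lem:large}
Let $H$ be a core with spectral radius $\rho$ and $\|\x\|^2>\eps\rho$. Then $k=2$ and $D(H)\ge0$. Moreover, $H$ arises from some $J_{a,b}$ with $a,b=\Theta(\rho)$ by deleting $O(1)$ edges.
\end{lemma}

\begin{proof}
Put $c=\eps/5$. Lemma \ref{lem:core}(i) gives $x_v\ge c$ for all $v$. Hence $c\rho\le d(v)\le\rho/c$, and $|V(H)|=O(\rho)$ by \eqref{eq:size}. Define the \emph{mass} of a vertex set $S$ by $\pi(S)=\sum_{v\in S}x_v^2/\|\x\|^2$. A single vertex has mass at most $1/(\eps\rho)$. Since $\Gamma$ is large, this bound and Lemma \ref{lem:core}(ii) give
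\begin{equation}\label{eq:mass}
 \pi(S)\le\eps\ \text{ whenever }|S|\le2k,\qquad \pi(N(v))\ge\tfrac12-\eps\ \text{ for all }v.
\end{equation}

\begin{claim}\label{cl:part}
There is a partition $V(H)=A\cup B$ in which each part has mass at most $\frac12+2\eps$ and induces a graph of maximum degree at most $k-1$. The non-neighbors of any vertex in the opposite part have mass at most $4\eps$.
\end{claim}

\begin{proof}
Let $U$ be the neighborhood of any vertex, and let $\overline U=V(H)\setminus U$. By Lemma \ref{lem:local}(ii),
\[
 \sum_{v\in U}\pi(\{v\})\,\pi(N_U(v))\le\frac{2e(U)}{(\eps\rho)^2}=O\big(k\rho^{-1+1/k}\big).
\]
Since $k\rho^{-1+1/k}\le k^{1/k}\Gamma^{-1+1/k}\le2\Gamma^{-1/2}$, this sum is at most $\eps^2$. So the set $U'=\{v\in U:\pi(N_U(v))\le\eps\}$ satisfies $\pi(U\setminus U')\le\eps$, and is nonempty. By \eqref{eq:mass}, $\pi(\overline U)\le\frac12+\eps$, and each $v\in U'$ has $\pi(N_{\overline U}(v))\ge\frac12-2\eps$. Therefore $\pi(U)\le\frac12+2\eps$, and $\pi(\overline U\setminus N(v))\le3\eps$ for $v\in U'$.

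Let $A=\{z:\pi(N_{\overline U}(z))\le7\eps\}$ and $B=V(H)\setminus A$. For $z\in B$ and $v,v'\in U'$, the set $N(z)\cap N(v)\cap N(v')$ has mass greater than $\eps$, and hence more than $2k$ vertices. By Lemma \ref{lem:local}(i), $z$ has fewer than $k$ neighbors in $U'$, so $\pi(N_U(z))\le2\eps$. It follows from \eqref{eq:mass} that
\[
 \pi(U\setminus N(z))\le10\eps\quad(z\in A),\qquad
 \pi(\overline U\setminus N(z))\le4\eps\quad(z\in B).
\]
Thus any three vertices of one part have a common neighborhood of mass at least $0.4$. Lemma \ref{lem:local}(i) now bounds the degrees inside each part by $k-1$. By \eqref{eq:mass}, the neighbors of any vertex in the opposite part have mass at least $\frac12-2\eps$. The remaining assertions follow.
\end{proof}

Write $a=|A|$, $b=|B|$, $\alpha=\Delta(H[A])$ and $\beta=\Delta(H[B])$. Each vertex has at least $c\rho-k$ neighbors in the opposite part, so $a,b=\Theta(\rho)$. Let $\xi_A=\max_{u\in A}x_u$ and
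\[
 s_A=\rho\big(x(B)-(\rho-k+1)\xi_A\big),\qquad
 \sigma_A=\sum_{u\in A}d_B(u)(\xi_A-x_u)\ge0 .
\]
Define $\xi_B,s_B,\sigma_B$ symmetrically. Since $\rho\xi_A\le x(B)+\alpha\xi_A$, and likewise for $B$, we have
\begin{equation}\label{eq:sA}
 s_A\ge(k-1-\alpha)c\rho\ge0,\qquad s_B\ge(k-1-\beta)c\rho\ge0 .
\end{equation}
The next claim extends the argument of \cite[Proposition 3.3]{FZZ}.

\begin{claim}\label{cl:slack}
$D(H)\ge0$ and $s_A+\sigma_A+s_B+\sigma_B=O(k^2)$.
\end{claim}

\begin{proof}
Summing the eigen-equations over $B$ gives
\[
 h(\rho)\xi_A+s_A=\rho x(B)\le e(A,B)\xi_A-\sigma_A+2e(B)\xi_B .
\]
Multiply by $\xi_A$ and add the symmetric inequality. Using $h(\rho)-e(A,B)=e(A)+e(B)-D(H)$, we obtain
\[
 (\xi_A-\xi_B)^2\big(e(A)+e(B)\big)+\xi_A(s_A+\sigma_A)+\xi_B(s_B+\sigma_B)\le(\xi_A^2+\xi_B^2)D(H).
\]
This suffices, because $c\le\xi_A,\xi_B\le1$ and $D(H)\le k^2$.
\end{proof}

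\begin{claim}\label{cl:k2}
$k=2$.
\end{claim}

\begin{proof}
Suppose that $k\ge3$. By \eqref{eq:sA} and Claim \ref{cl:slack}, the integers $k-1-\alpha$ and $k-1-\beta$ are $O(k/\Gamma)$, and hence less than $k/100$. Therefore $\alpha,\beta\ge2k/3$.

Put $\bm z=\x/\|\x\|$. The Cauchy--Schwarz inequality and \eqref{eq:size} give
\[
 2\sum_{uv\in E(A,B)}z_uz_v\le2\sqrt{e(H)\pi(A)\pi(B)}\le\sqrt{e(H)}\le\rho-0.48(k-1).
\]
Since $2\sum_{uv\in E(H)}z_uz_v=\rho$, we may assume by symmetry that $\sum_{uv\in E(B)}z_uz_v\ge0.12(k-1)$. The matrix $A(H[B])$ has norm at most $k-1$. So if $M\subseteq B$ meets every edge of $H[B]$, then
\[
 0.12(k-1)\le\sum_{u\in M}\sum_{v\in N_B(u)}z_uz_v\le(k-1)\sqrt{\pi(M)\pi(B)},
\]
which forces $\pi(M)>13\eps$.

Choose $u\in A$ with $\alpha$ neighbors $u_1,\dots,u_\alpha$ in $A$, indexed cyclically. We can successively choose disjoint edges $p_iq_i$ inside $N_B(u)\cap N_B(u_i)\cap N_B(u_{i+1})$ for $1\le i\le\alpha$. Indeed, by Claim \ref{cl:part} and \eqref{eq:mass}, the vertices of $B$ excluded at each step have mass at most $12\eps+\eps$.

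Note that $0<2k-2\alpha\le\alpha$. Join $u_i$ to $u_{i+1}$ by the path $u_ip_iq_iu_{i+1}$ if $i\le2k-2\alpha$, and by $u_ip_iu_{i+1}$ otherwise. This gives a $2k$-cycle in $N(u)$. An unused common neighbor of $u$ and $u_1$ completes a copy of $Q_k$, a contradiction.
\end{proof}

Now $k=2$, so $H[A]$ and $H[B]$ are matchings. For $u\in A$, the eigen-equation gives
\[
 \rho x_u\le x(B)+\xi_A-c\big(b+1-d(u)\big)=\rho\xi_A+s_A/\rho-c\big(b+1-d(u)\big).
\]
Since $d_B(u)\ge c\rho-1$ and $a=O(\rho)$, summing over $A$ yields
\[
 \sum_{u\in A}\big(b+1-d(u)\big)=O(\sigma_A+s_A)=O(1).
\]
The same holds for $B$. Hence only $O(1)$ cross edges are missing and only $O(1)$ vertices are unmatched in their parts, as required.
\end{proof}

\begin{lemma}\label{lem:dich}
Let $G$ be a connected $Q_k$-free graph with $m\ge Ck^2$ edges and $D(G)\le\binom k2+\frac k4$. Then one of the following holds.

(a) $G$ satisfies the hypotheses of Lemma \ref{lem:small}.

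(b) $k=2$, and $G$ has a subgraph with $m-O(1)$ edges that arises from some $J_{a,b}$ with $a,b=\Theta(\sqrt m)$ by deleting $O(1)$ edges.
\end{lemma}

\begin{proof}
Let $H$ be the core given by Lemma \ref{lem:core}. As $\rho(G)\ge\rho(H)$, the graph $G$ is admissible. If Lemma \ref{lem:large} applies to $H$, then \eqref{eq:loss} gives $m-e(H)\le3/(2\eps)$. Now $\rho(H)=\Theta(\sqrt m)$ by \eqref{eq:size} and $\rho(H)^2\le2m$, and (b) holds.

Otherwise Lemma \ref{lem:small} applies to $H$ and gives a set $K$. Since $D(H)\ge\binom k2$, inequality \eqref{eq:loss} yields $m-e(H)\le250k$, so $e(G-K)\le251k$. The spectral radius $\rho$ and the Perron vector $\x$ of $G$ then satisfy
\[
 \rho\|\x\|^2=2\sum_{uv\in E(G)}x_ux_v\le2\sum_{u\in K}\rho x_u^2+502k\le3k\rho .
\]
Thus $\|\x\|^2\le3k\le\eps\rho$, and (a) holds.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $G$ and $K$ be as in Lemma \ref{lem:small}. Put $B=V(G)\setminus K$ and
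\[
 t=e(B),\qquad\nu=\binom k2-e(K),\qquad\Psi=\sum_{v\in B}d_K(v)\big(k-d_K(v)\big).
\]
Then $D(G)-\binom k2\ge0.9(\Psi/k+t+\nu)$. In particular, $\Psi/k+t+\nu<0.3k$.
\end{lemma}

\begin{proof}
Let $X=x(K)$ and $\eta=2k/\rho\le2/\Gamma$. Any two coordinates in $K$ sum to at least $1$. So the eigen-equations on $K$ give $\rho X\le(k-1)X-\nu+\sum_{v\in B}d_K(v)x_v$. Multiplying by $\rho$ and using the eigen-equations on $B$, we get
\[
 h(\rho)X\le-\rho\nu+\sum_{v\in B}d_K(v)\,x(N_K(v))+2k\eta t .
\]
Since $e(G)=\binom k2-\nu+\sum_{v\in B}d_K(v)+t$, it follows that
\[
 D(G)-\binom k2\ge\sum_{v\in B}\frac{d_K(v)\,x(K\setminus N(v))}X+\Big(1-\frac{2k\eta}X\Big)t+\Big(\frac\rho X-1\Big)\nu .
\]
All coordinates in $K$ lie in $[1-\eta,1]$, which gives the first assertion. The second follows from $D(G)\le\binom k2+\frac k4$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

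Let $k\ge3$ and $m\ge Ck^2$. We first solve the problem for the two largest forbidden graphs.

\begin{lemma}\label{lem:ext}
Every extremal $Q_k$-free graph $G$ of size $m$ is $S_{k,m}$ or $S^+_{k,m}$. It satisfies $D(G)\ge\binom k2$, with equality only if $G\cong K_k\vee qK_1$. The only extremal $V_{2k+1}$-free graph of size $m$ is $S_{k,m}$.
\end{lemma}

\begin{proof}
Let $(F,\tau)$ be $(Q_k,1)$ or $(V_{2k+1},0)$, and let $G$ be an extremal $F$-free graph, with spectral radius $\rho$. In both cases $G$ is $Q_k$-free. It is also connected. Otherwise we could keep a component of spectral radius $\rho$ and reattach all other edges to it as pendant edges. This would increase $\rho$ without creating $F$, which has minimum degree two.

By Propositions \ref{prop:free} and \ref{prop:split}, $D(G)\le D(S_{k,m})\le\binom k2+\frac k4$. So Lemma \ref{lem:dich}(a) holds, and we use the notation $K,B,t,\nu,\Psi,X,\eta$ of Lemma \ref{lem:cost} and its proof. That lemma gives $D(G)\ge\binom k2$. Equality forces $\Psi=t=\nu=0$, that is, $G\cong K_k\vee qK_1$.

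Call $v\in B$ \emph{full} if $d_K(v)=k$, \emph{large} if $d_K(v)\ge2k/3$, and \emph{small} if it is not large. The vertices that are not full send at most $\Psi\le k^2$ edges to $K$. Hence there are at least $(m-2k^2)/k\ge3k$ full vertices. By Proposition \ref{prop:free} and extremality,
\begin{equation}\label{eq:safe}
 \text{no $m$-edge graph $G'$ with $e(G'-K)\le\tau$ has $\rho(G')>\rho$.}
\end{equation}

\begin{claim}\label{cl:big}
At most $\tau$ edges join two large vertices.
\end{claim}

\begin{proof}
Suppose not, so that $t\ge1$. Let $K'$ be the set of vertices of $K$ adjacent to all other vertices of $K$ and to all large vertices. By Lemma \ref{lem:cost},
\[
 |K\setminus K'|\le\frac{3\Psi}{2k}+2\nu\le0.6k-2t .
\]
Thus $|K'|\ge0.4k+2>3$. Write $K=\{z,u_1,\dots,u_{k-1}\}$ with $z,u_1,u_2,u_3\in K'$.

If $\tau=0$, take an edge $pp'$ with large ends, and distinct further full vertices $w_1,\dots,w_{k-1}$. Then $pp'u_1w_1\cdots u_{k-1}w_{k-1}$ is a path on $2k$ vertices in $N(z)$, so $V_{2k+1}\subseteq G$.

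If $\tau=1$, take two edges with large ends and arrange $u_1,\dots,u_{k-1}$ cyclically. If the two edges are disjoint, insert one between $u_1,u_2$ and the other between $u_2,u_3$. If they form a path, insert it between $u_1,u_2$. Fill each remaining gap with a new full vertex. This gives a $2k$-cycle in $N(z)$, and one more full vertex gives $Q_k\subseteq G$. Both cases are impossible.
\end{proof}

\begin{claim}\label{cl:t}
We have $t\le\tau$ and $\nu=0$. If $t=1$, then both ends of the edge in $B$ are full.
\end{claim}

\begin{proof}
Suppose that some edge inside $B$ has a small end. Let $v_0$ be a small vertex with largest coordinate. It has more than $k/3>t$ non-neighbors in $K$. Delete all edges inside $B$ that have a small end, and add equally many edges from $v_0$ to $K$. The product of the coordinates is at most $\eta x_{v_0}$ on a deleted edge and at least $(1-\eta)x_{v_0}$ on a new edge. So the spectral radius increases, which contradicts Claim \ref{cl:big} and \eqref{eq:safe}. Hence $t\le\tau$.

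If $\nu>0$, replace an edge between $K$ and $B$ by a missing edge of $K$. If $pp'\in E(B)$ and $p$ is not full, replace $pp'$ by a missing edge from $p$ to $K$. Either change increases the Rayleigh quotient of $\x$, contrary to \eqref{eq:safe}.
\end{proof}

It remains to distribute the edges between $K$ and $B$. For $t=0$ this question is also studied in \cite[Theorem 4.7]{MSC}.

\begin{claim}\label{cl:partial}
At most one vertex of $B$ is not full.
\end{claim}

\begin{proof}
Let $v_1,\dots,v_p$ be the vertices of $B$ that are not full, and suppose that $p\ge2$. By Claim \ref{cl:t}, all their neighbors lie in $K$. Put $Y_i=x(N(v_i))=\rho x_{v_i}$ and $\mu_i=X-Y_i$, where $Y_1$ is the smallest of the $Y_i$. Let $s=\sum_{i\ge2}(k-d(v_i))\ge p-1$.

Suppose that $G'$ arises by changing the neighborhoods of the $v_i$ within $K$ while keeping the number of edges, and let $Y_i'$ be the new sums. Obtain $\x'$ from $\x$ by setting $x'_{v_i}=Y_i'/\rho$. Then
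\[
 \x'^{\top}\big(A(G')-\rho I\big)\x'=\frac1\rho\sum_i\big(Y_i'^2-Y_i^2\big).
\]
By \eqref{eq:safe}, it suffices to find such a change that increases $\sum_iY_i^2$.

If $d(v_1)\le s$, delete all edges at $v_1$ and add equally many at $v_2,\dots,v_p$. The increase is at least $2Y_1(1-\eta)d(v_1)-Y_1^2>0$.

If $d(v_1)>s$, delete $s$ edges at $v_1$ and make $v_2,\dots,v_p$ full. Let $\sigma=Y_1-Y_1'\in[s/2,s]$ and $\mu=\sum_{i\ge2}\mu_i\le s$. Comparing the eigen-equation at $u\in K$ with that at a vertex of $K$ with coordinate $1$, we get
\[
 (\rho+1)(1-x_u)\le\sum_ix_{v_i}\le pk/\rho\le2sk/\rho .
\]
Thus $\sigma-\mu\le s-\mu\le2s^2k/\rho^2$. Since $\mu_i\le\mu_1$, the increase is
\begin{align*}
 \sum_{i\ge2}(2X\mu_i-\mu_i^2)-2(X-\mu_1)\sigma+\sigma^2
 &\ge\sigma^2-2X(\sigma-\mu)+\mu_1(2\sigma-\mu)\\
 &\ge s^2\Big(\frac14-\frac{4k^2}{\rho^2}\Big)>0 .\qedhere
\end{align*}
\end{proof}

By Claims \ref{cl:t} and \ref{cl:partial}, $G\cong S_{k,m}$ if $t=0$, and $G\cong S^+_{k,m}$ if $t=1$.
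\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Every $W_{2k+1}$-free graph is $Q_k$-free, and both $S_{k,m}$ and $S^+_{k,m}$ are $W_{2k+1}$-free. By Lemma \ref{lem:ext}, the two problems therefore have the same extremal graphs. For these graphs, $D(G)\ge\binom k2$ is equivalent to $\rho(G)\le g_k(m)$. The equality case follows from Lemma \ref{lem:ext} and Proposition \ref{prop:split}(i).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $\lambda=\rho(S_{k,m})$ and $\lambda_0=\lambda_{k,r}$. Proposition \ref{prop:split}(i) gives $\lambda\ge\Gamma k$ and
\begin{equation}\label{eq:Mm}
 M_{k,r}-m=(\lambda_0-\lambda)(\lambda_0+\lambda-k+1)+O(r).
\end{equation}
The second fraction in \eqref{eq:crit} equals $\frac{2r-1}{k^2}\big(1+O(r/\lambda^2)\big)$. Hence $\rho(S^+_{k,m})-\lambda$ has the sign of a quantity of the form
\begin{equation}\label{eq:sign}
 \lambda_0-\lambda+O(r/\lambda).
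\end{equation}
By Theorem \ref{thm1}, it suffices to show that \eqref{eq:Mm} and \eqref{eq:sign} have the same sign when $|M_{k,r}-m|\ge k/2$.

If $|\lambda_0-\lambda|\ge\lambda/2$, then both have the sign of $\lambda_0-\lambda$. Otherwise $\lambda/2<\lambda_0<3\lambda/2$, and so $r=O(k^2/\lambda)=O(k/\Gamma)$. Multiplying \eqref{eq:sign} by $\lambda_0+\lambda-k+1\in(0,3\lambda)$ gives $M_{k,r}-m+O(k/\Gamma)$. This has the required sign because $\Gamma$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
In (i), every $F$-free graph is $Q_k$-free, and both $S_{k,m}$ and $S^+_{k,m}$ are $F$-free. So the two preceding proofs apply unchanged. In (ii), every $F$-free graph is $V_{2k+1}$-free and $S_{k,m}$ is $F$-free, so the assertion follows from Lemma \ref{lem:ext}.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

In this section $k=2$, so $D(G)=e(G)-\rho(G)^2+\rho(G)$. By Proposition \ref{prop:split}(i),
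\begin{equation}\label{eq:S2}
 1\le D(S_{2,m})\le\frac32\qquad\text{and}\qquad D(S_{2,m})=\frac{5+(-1)^m}4+O(1/m).
\end{equation}

\begin{lemma}\label{lem:pert}
Let $G$ have $m$ edges. Suppose that it arises from $J_{a,b}$, where $a,b=\Theta(\sqrt m)$, by deleting $i=O(1)$ edges and adding $j=O(1)$ edges, each with an end outside $V(J_{a,b})$. Then $D(G)=\frac12(\sqrt b-\sqrt a)^2+O(1)$. If moreover $\sqrt b-\sqrt a=O(1)$, then
\begin{equation}\label{eq:DJ}
 D(G)=\frac{(\sqrt b-\sqrt a)^2+\omega(a,b)}2+i+j+O(m^{-1/4}).
\end{equation}
\end{lemma}

\begin{proof}
Let $A,B$ be the parts. Suppose that $f$ cross edges are deleted, and that $n_A$ vertices of $A$ and $n_B$ vertices of $B$ have no neighbor in their own part. Then
\[
 n_A+n_B=\omega(a,b)+2(i-f),\qquad m=ab-f+\tfrac12(a+b-n_A-n_B)+j .
\]
Let $\bm w$ be the unit vector equal to $(2a)^{-1/2}$ on $A$, to $(2b)^{-1/2}$ on $B$, and to $0$ elsewhere. With $M=A(G)$, we have
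\[
 \mu:=\bm w^\top M\bm w=\sqrt{ab}+1-\frac f{\sqrt{ab}}-\frac{n_A}{2a}-\frac{n_B}{2b}.
\]
The vector $M\bm w-(\sqrt{ab}+1)\bm w$ has $O(1)$ nonzero entries, each of order $O(m^{-1/4})$. Since $\mu\bm w$ is the projection of $M\bm w$ onto $\bm w$, we get $\|M\bm w-\mu\bm w\|^2=O(m^{-1/2})$.

The graph $G$ differs from $K_{a,b}$ by a graph of bounded degree. By Weyl's inequality, its second eigenvalue is $\lambda_2=O(1)$. With $\rho=\rho(G)$, the matrix $(M-\rho I)(M-\lambda_2I)$ is positive semidefinite. Evaluating it on $\bm w$ gives Temple's inequality
\[
 (\rho-\mu)(\mu-\lambda_2)\le\|M\bm w-\mu\bm w\|^2 .
\]
Thus $0\le\rho-\mu=O(1/m)$, and substitution yields
\[
 D(G)=\frac{(\sqrt b-\sqrt a)^2}2+f+j+n_A\Big(\sqrt{\frac ba}-\frac12\Big)+n_B\Big(\sqrt{\frac ab}-\frac12\Big)+O(m^{-1/2}).
\]
This gives the first assertion. If $\sqrt b-\sqrt a=O(1)$, then $\sqrt{b/a}=1+O(m^{-1/4})$, and \eqref{eq:DJ} follows.
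\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm4}]
Let $G$ be an extremal $W_5$-free graph of large size $m$. It is $Q_2$-free, and it is connected by the argument in Lemma \ref{lem:ext}. By \eqref{eq:S2}, $D(G)\le3/2$. We consider the two outcomes of Lemma \ref{lem:dich}.

\medskip
\noindent\textbf{Case 1.} Outcome (a) holds.

Lemma \ref{lem:cost} gives $\Psi/2+t+\nu<0.6$. So $t=\nu=0$, and at most one vertex has degree one. Thus $G\cong S_{2,m}$.

\medskip
\noindent\textbf{Case 2.} Outcome (b) holds.

Let $A,B$ be the parts of $J_{a,b}$. Any three vertices of one part have $\Theta(\sqrt m)$ common neighbors in the other. By Lemma \ref{lem:local}(i), $G[A]$ and $G[B]$ are matchings. After extending them to maximum matchings, we see that $G$ has the form required in Lemma \ref{lem:pert}. Since $D(G)\le3/2$, that lemma first gives $\sqrt b-\sqrt a=O(1)$. Then \eqref{eq:DJ} gives $|\sqrt b-\sqrt a|\le2$ and $i+j\le1$. If $j=1$, the added edge is pendant because $G$ is connected. Hence $G\in\mathcal J_m$.

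\medskip
All members of $\{S_{2,m}\}\cup\mathcal J_m$ are $W_5$-free, so the first assertion is proved. The formula for $\rho^2-\rho$ follows from \eqref{eq:S2} and \eqref{eq:DJ}. Indeed, a pair $(a,b)$ that yields no member of $\mathcal J_m$ contributes at least $2$ to the minimum defining $\gamma(m)$, and so does not affect it.

For the counting statements, we use the identity
\begin{equation}\label{eq:sq}
 4e(J_{a,b})+1=(a+b+1)^2-(b-a)^2-2\omega(a,b).
\end{equation}
If $(a,b)$ yields a member of $\mathcal J_m$, then $(b-a)^2\le8(a+b)$, and so $a+b=2\sqrt m+O(1)$. For each value of $a+b$, identity \eqref{eq:sq} leaves $O(1)$ values of $b-a$. As $J_{a,b}$ has $O(1)$ orbits of vertices and of edges, $|\mathcal J_m|=O(1)$. The sizes $m\le N$ together involve only pairs with $a+b=O(N^{1/2})$ and $|b-a|=O(N^{1/4})$. Hence $\mathcal J_m$ is empty for all but $O(N^{3/4})$ of them.

Conversely, take even integers $a,d$ with $\sqrt N/4\le a\le\sqrt N/2$ and $0\le d\le\sqrt a$. Put $b=a+d$ and $m=e(J_{a,b})$, so that $m\le N$ for large $N$. Then $\rho(J_{a,b})=1+\sqrt{ab}$, and
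\[
 D(J_{a,b})=\tfrac12(\sqrt b-\sqrt a)^2\le\tfrac18<D(S_{2,m}).
\]
So $S_{2,m}$ is not extremal. By \eqref{eq:sq}, $a+b+1=\lceil\sqrt{4m+1}\,\rceil$, and hence $m$ determines $a$ and $d$. Finally, $m\equiv d/2\pmod2$. We thus obtain $\Theta(N^{3/4})$ such sizes of each parity.
\end{proof}

\section{Concluding remarks}

For $k\ge3$, let $m_0(k)$ be the least integer such that every $W_{2k+1}$-free graph of size $m\ge m_0(k)$ has $\rho\le g_k(m)$. Theorem \ref{thm1} and Proposition \ref{prop:range} give $m_0(k)=\Theta(k^2)$. Our constant $C$ is effective but very large, and we have not determined the best one.

The clique $K_{2k}$ suggests the constant $5/2$, but this is too small. Let $k=4s+1$ with $5\mid s$. Take the complete $9$-partite graph with parts of order $s$, and join $24s/5$ new vertices to all vertices of one part. Every component of every neighborhood has at most $8s<2k$ vertices, so the graph is $W_{2k+1}$-free. It has $m=40.8s^2$ edges, and $\rho/s$ is the largest root of $(\lambda-4.8/\lambda)(\lambda-7)=8$, which exceeds $8.07$. On the other hand, $g_k(m)/s\to2+\sqrt{36.8}<8.07$ as $s\to\infty$. Hence $m_0(k)\ge(2.55-o(1))k^2$ for these $k$.

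\begin{prob}
Does $m_0(k)/k^2$ converge, and if so, to what limit? Which graphs are extremal for $\binom{2k}2<m<m_0(k)$?
\end{prob}

\end{document}
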